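\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath}
\DeclareMathOperator{\artanh}{artanh}

\title{\textbf{Weak Gravity Conjecture and Optimal Field Variations of
Holographic/Agegraphic Dark Energy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Sun and Yue argued from the weak gravity conjecture (WGC) that the
quintessence field should obey $|\Delta\phi|\le cM_p$ in the holographic dark
energy (HDE) model and $|\Delta\phi|\le nM_p$ in the new agegraphic dark
energy (NADE) model. They tested these criteria numerically for a few special
models. In this note the interaction with matter is an arbitrary function, and
we derive optimal bounds on $\Delta\phi$ analytically. Firstly, for flat or
open NADE with non-positive pressure, the past variation is at most
$\sqrt3\,nM_p/2$. If no energy flows from matter to NADE, it is below
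$nM_p/2$, and the variation from the big bang to the infinite future is below
$2.71M_p$ for every $n$. Secondly, for flat HDE we obtain the exact minimal
variation over all potentials and all couplings of strength at most $\beta$.
The criterion can hold for all time if and only if $c=1$ and
$\beta\ge\beta_*$, where $1/\sqrt2<\beta_*<1$. So the scalar force on matter
must at some epoch be stronger than gravity. We also treat the spatial
curvature, and show that the interaction previously found to reconcile HDE
with WGC makes the variation of the coupled field diverge.
\end{abstract}

\section{Introduction}
Many effective field theories that look consistent are believed to have no
completion in quantum gravity. They form the \emph{Swampland} \cite{vafa}. The
weak gravity conjecture (WGC) \cite{wgc1} and the distance conjecture
\cite{wgc2} are two proposals for recognizing such theories. By applying WGC
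to scalar fields, Huang \cite{0703071,0706.2215,0708.2760} was led to require
\begin{equation}
  \label{Huang} |\Delta\phi|\le M_p
\end{equation}
for the inflaton and for quintessence, where $M_p=(8\pi G)^{-1/2}$.

This requirement has been confronted with the holographic dark energy (HDE)
\cite{HDE} and the new agegraphic dark energy (NADE) \cite{0708.0884}, whose
energy densities are
\begin{equation}
  \label{densities}
  \rho_d=\frac{3c^2M_p^2}{L^2},\qquad \rho_q=\frac{3n^2M_p^2}{\eta^2}.
\end{equation}
Here $L$ is the radius of the future event horizon and $\eta$ is the conformal
age. It was found in \cite{0709.1517,0806.2415,1007.1517} that
Eq.(\ref{Huang}) is hard to satisfy in the HDE model, and in \cite{1005.2466}
that it fails for the fitted value of $n$ in the NADE model. Sun and Yue
\cite{SY} then noted that the IR cutoff of these models is not the Hubble
scale, and proposed instead
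\begin{equation}
  \label{SYcrit}
  |\Delta\phi|\le cM_p\quad\text{(HDE)},\qquad
  |\Delta\phi|\le nM_p\quad\text{(NADE)}.
\end{equation}
Their numerical solutions show that the second criterion holds in the flat
non-interacting NADE model. For HDE they tried three interaction terms. Within
the fitted parameter ranges, the first criterion was met only in an open
universe with the energy transfer $Q=-3bH\rho_m$, $b\gtrsim0.04$.

These tests cover selected interactions and parameters, and only the past.
More recently, analytic results on field variations have appeared in other
settings. Andriot \cite{2410.17182} estimated the recent variation of
uncoupled quintessence. Herderschee and Wall \cite{2510.01554} (see also
\cite{2510.24715}) derived a general upper bound, but it grows with the number
of e-folds and cannot decide Eq.(\ref{SYcrit}). Sapone and Arratia
\cite{2611.12792} found a potential-independent lower bound on the coupling
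needed for an apparent phantom crossing, and noted that a larger coupling
shortens the variation. To our knowledge, it has remained open which
interactions can make HDE and NADE obey Eq.(\ref{Huang}) or
Eq.(\ref{SYcrit}), and whether the criteria survive in the future.

In this note we address both questions by leaving the interaction free and
extremizing $\Delta\phi$ over it. The criteria themselves are conjectures, and
we take them as given. Our bounds on $\Delta\phi$ follow from the Friedmann
equations and do not depend on them.

In Sec.\ref{SecCrit} we define the field variation in the presence of an
interaction. In Sec.\ref{SecADE} we find its maximum in the NADE model,
Eqs.(\ref{NADEgeneral}), (\ref{NADEmax}) and (\ref{DeltaStar}). In
Sec.\ref{SecHDE} we find its minimum in the HDE model, Eq.(\ref{F}), and the
critical coupling, Eq.(\ref{betaStar}). Sec.\ref{SecCD} contains the
conclusion and the limits of the analysis.

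\section{Criteria of WGC for Interacting Quintessence}
\label{SecCrit}

We set $M_p=1$. The subscript $0$ marks present values, $a_0=1$, and a prime
denotes $d/dN$ with $N=\ln a$. As in \cite{SY}, the universe contains
pressureless matter and dark energy. Writing $\rho$ and $p$ for the density
and pressure of the latter, we have
\begin{equation}
  \label{Friedmann}
  3\Big(H^2+\frac{k}{a^2}\Big)=\rho_m+\rho,\qquad
  \dot\rho_m+3H\rho_m=Q,\qquad \dot\rho+3H(\rho+p)=-Q .
\end{equation}
With $\Omega=\rho/3H^2$, $\Omega_m=\rho_m/3H^2$ and $\Omega_k=k/(aH)^2$, the
first equation is $1+\Omega_k=\Omega+\Omega_m$. By a \emph{history} we mean a
solution with continuous $Q$, $H>0$ and $\rho_m>0$, which expands from $a=0$
to $a=\infty$ and starts in matter domination, $\Omega,\Omega_k\to0$ as
$a\to0$.

Let dark energy be a canonical scalar field with an arbitrary potential $V$,
so that $\dot\phi^2=\rho+p$. Then Eq.(\ref{Friedmann}) gives
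\begin{equation}
  \label{phipsi}
  \phi'^2=\psi'^2-\frac{Q}{3H^3},\qquad \psi'^2\equiv-\frac{\rho'}{3H^2},
\end{equation}
and the deceleration parameter is
\begin{equation}
  \label{q}
  q=-1-\frac{H'}{H}=\frac12\big(1+\Omega_k-3\Omega+\phi'^2\big).
\end{equation}
The past and total variations of the field are
\begin{equation}
  \Delta\phi_0=\int_{-\infty}^0|\phi'|\,dN,\qquad
  \Delta\phi_\infty=\int_{-\infty}^{\infty}|\phi'|\,dN ,
\end{equation}
and $\Delta\psi_0$, $\Delta\psi_\infty$ are defined in the same way. Following
\cite{0509040}, Refs.\cite{1007.1517,SY} use the effective equation of state,
and therefore test the effective field $\psi$. This field would be separately
conserved, while $\phi$ is the field that exchanges the energy $Q$ with
matter. They agree when $Q=0$. We will give bounds for both.

In coupled quintessence \cite{Wetterich,Amendola} the matter particles have a
mass $m(\phi)$, and
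\begin{equation}
  \label{alpha}
  Q=\alpha\rho_m\dot\phi,\qquad \alpha=\frac{d\ln m}{d\phi}.
\end{equation}
Within its range, the scalar force between two such particles is $2\alpha^2$
times their gravitational attraction. Any interaction can be written in this
form wherever $\dot\phi\neq0$. We say that the coupling is \emph{at most
$\beta$} if $|Q|\le\beta\rho_m|\dot\phi|$ at all times. In that case
Eq.(\ref{phipsi}) reads
\begin{equation}
  \label{constraint}
  \phi'^2+\alpha\Omega_m\phi'=\psi'^2,\qquad |\alpha|\le\beta .
\end{equation}
If $\psi'^2>0$, then $\phi'$ cannot vanish. So the field is monotonic, and the
variations above are its actual displacements. Choosing $\phi'>0$, we get
\begin{equation}
  \label{inverse}
  \frac1{\phi'}=\frac{\sqrt{4\psi'^2+\alpha^2\Omega_m^2}+\alpha\Omega_m}{2\psi'^2}.
\end{equation}

\section{Agegraphic Quintessence Model and Maximal Field Variation}
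\label{SecADE}

In this section no bound on the coupling is assumed. With $\eta=\int_0^t dt/a$
we define $x=na$ and $u=\eta'/\eta=1/(aH\eta)$. From Eqs.(\ref{densities}) and
(\ref{phipsi}) we have
\begin{equation}
  \label{NADEbasic}
  \Omega_q=x^2u^2,\qquad \psi'^2=2u\Omega_q,\qquad |d\psi|=\sqrt2\,u^{3/2}dx .
\end{equation}
So we need an upper bound on $u$.

Firstly, let $Q$ have any sign. We assume only that $p\le0$ and
$\Omega_k\le K$ for $a\le1$, with a constant $K\ge0$. Then $a^3(\rho_m+\rho)$
does not decrease. At an earlier scale factor $\xi a$, $0<\xi<1$, the
Friedmann equation therefore gives
\[
  (\xi a)^4H^2(\xi a)\le a^4H^2(a)\,\xi\,[1+\Omega_k(a)(1-\xi)]
  \le(1+K)\,\xi\,a^4H^2(a).
\]
Inserting this into $\eta=\int_0^a da/(a^2H)$, we find $u\le\sqrt{1+K}/2$.
Moreover, $p\le0$ means $\phi'^2\le3\Omega_q$, or $|d\phi|\le\sqrt3\,u\,dx$.
Integrating up to $x=n$, we obtain
\begin{equation}
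  \label{NADEgeneral}
  \Delta\phi_0\le\frac{\sqrt3}{2}(1+K)^{1/2}\,n,\qquad
  \Delta\psi_0\le\frac12(1+K)^{3/4}\,n .
\end{equation}
Thus \emph{NADE with non-positive pressure obeys the criterion (\ref{SYcrit})
throughout the past, for every $n$, every interaction and any curvature with
$\Omega_k\le1/3$.} For $K=0$ the constants are optimal. Indeed, if $k=0$,
$n<2$ and $p=0$ up to the present, then $u=1/2$ and both bounds are
equalities.

Secondly, let $Q\ge0$ and $k\le0$, which includes the model of
\cite{1005.2466,SY}. Now we can also control the future. The function
$\mu=a^3\rho_m/3-ka$ is positive and non-decreasing. In terms of
$G=\mu\eta^2/(4a)$, the Friedmann equation is $u^{-2}=4G+x^2$. Hence
\begin{equation}
  \label{Geq}
  (\ln G)'=\frac{\mu'}{\mu}+2u-1\ \ge\ \frac{2}{\sqrt{4G+x^2}}-1 .
\end{equation}
Since $\eta=\int_0^a\sqrt{(1-\Omega_q)/(\mu a)}\,da$ and $\Omega_q\to0$, we
also have $\liminf_{a\to0}G\ge1$. For $Q=0$ and $k=0$, $\mu$ is constant and
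$G$ becomes the solution $g(x)$ of
\begin{equation}
  \label{geq}
  \frac{d\ln g}{d\ln x}=\frac{2}{\sqrt{4g+x^2}}-1,\qquad g(0)=1 .
\end{equation}
This is the solution of \cite{0708.0884}, and in these variables it does not
contain $n$. (Its integral form
$\sqrt{g(x)}=\int_0^1[1+x^2\xi^4/4g(x\xi^2)]^{-1/2}d\xi$ is a contraction for
small $x$, and Eq.(\ref{geq}) continues it to all $x$.)

We use the following simple fact. If $\limsup_{a\to0}D\le0$, and $D'\le0$
wherever $D>0$, then $D\le0$ always. By Eqs.(\ref{Geq}) and (\ref{geq}) this
applies to $D=\ln(g/G)$. So $G\ge g$ and $u\le(4g+x^2)^{-1/2}$. As $Q\ge0$
implies $|\phi'|\le|\psi'|$, we get
\begin{equation}
  \label{NADEmax}
  \Delta\phi_0\le\Delta\psi_0\le\Phi(n),\qquad
  \Delta\phi_\infty\le\Delta\psi_\infty\le\Delta_*\equiv\Phi(\infty),
\end{equation}
where, with $\tau=x/2$,
\begin{equation}
  \label{Phi}
  \Phi(n)=\int_0^{n/2}\big[g(2\tau)+\tau^2\big]^{-3/4}d\tau .
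\end{equation}
All these bounds are attained by the flat non-interacting model.

It remains to estimate $\Phi$. Let $r=\sqrt{1+\tau^2}$. Taking $D=\ln g$ shows
that $g\le1$. Then Eq.(\ref{geq}) gives $d\ln g/d\ln x\ge1/r-1$, which
integrates to $g\ge2/(1+r)$. Therefore, for $\tau>0$,
\begin{equation}
  \label{sandwich}
  1<r^2(1-\delta)\le g+\tau^2\le r^2,\qquad
  \delta=\frac{r-1}{r^2(r+1)}<\frac1{10}.
\end{equation}
The lower bound yields at once
\begin{equation}
  \label{half}
  \Phi(n)<\frac n2\qquad\text{for all } n>0 .
\end{equation}
The factor $1/2$ cannot be lowered, because $\Phi(n)/n\to1/2$ as $n\to0$. This
limit is the matter era, which was solved in \cite{0805.0546}.

For the total variation we need $I_\nu=\int_0^\infty r^{-\nu}d\tau$. These
Beta integrals obey $I_{\nu+2}=(1-1/\nu)I_\nu$, with $I_{3/2}=\varpi$ and
$I_{5/2}=\pi/\varpi$, where $\varpi=2.62205\ldots$ is the lemniscate constant.
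An integration by parts gives
\[
  \int_0^\infty\frac{\delta\,d\tau}{r^{3/2}}
  =\int_0^\infty\frac{(r-1)^2}{r^{7/2}}\frac{d\tau}{\tau^2}
  =-\frac32I_{7/2}+5I_{9/2}-\frac72I_{11/2}
  =\frac{3\pi}{\varpi}-\frac{4\varpi}{3}.
\]
By convexity, $(1-\delta)^{-3/4}\le1+5\delta/6$ for $0\le\delta\le1/10$. Then
Eqs.(\ref{Phi}) and (\ref{sandwich}) lead to
\begin{equation}
  \label{DeltaStar}
  2.62<\varpi\le\Delta_*\le\frac{5\pi}{2\varpi}-\frac{\varpi}{9}<2.71 .
\end{equation}
So \emph{the criterion (\ref{SYcrit}) holds from the big bang to the infinite
future, for all $Q\ge0$ and $k\le0$, if and only if $n\ge\Delta_*$.} The
best-fit values used in \cite{SY}, $n=2.807$ \cite{0904.0928} and $n=2.886$
\cite{1011.6122}, both pass this stronger test.

\section{Holographic Quintessence Model and Minimal Field Variation}
\label{SecHDE}

Let $\ell=\int_a^\infty da/(a^2H)$ be the comoving distance to the event
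horizon, and $\chi=\sqrt{|k|}\,\ell$. In a closed, flat or open universe the
cutoff is, respectively, $L=a\sin\chi/\sqrt k$, $a\ell$ or
$a\sinh\chi/\sqrt{-k}$ \cite{0404229}. Correspondingly we put $C=\cos\chi$,
$1$ or $\cosh\chi$, and define $y=1/(HL)$ and $v=Cy$. Then $L'/L=1-v$, and
\begin{equation}
  \label{HDEbasic}
  \Omega_d=c^2y^2,\qquad \Omega_k=y^2-v^2,\qquad \psi'^2=2\Omega_d(1-v).
\end{equation}
Using Eq.(\ref{q}) and $yC'=\Omega_k$, we get the evolving equations
\begin{align}
  \label{yeq}
  \frac{2y'}{y}&=\phi'^2+1+\Omega_k-3\Omega_d+2v,\\
  \label{veq}
  v'&=qv+y^2 .
\end{align}
Note that $\Omega_m=1-v^2-(c^2-1)y^2$. So for $c\ge1$ we have $|v|<1$ and
$\psi'^2>0$.

\subsection{The late-time variation}

Let the curvature and the interaction be arbitrary. As $a\to\infty$ we have
$\chi\to0$ and $C\to1$. The condition $\Omega_m>0$ reads $y^2(c^2-1+C^2)<1$,
so $\limsup y\le1/c$. Hence $\Omega_k\to0$ and $v-y\to0$, and Eq.(\ref{yeq})
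gives
\[
  \frac{2y'}{y}\ge1+2y-3c^2y^2-o(1).
\]
Let $y_c$ be the positive root of the quadratic. For any $\epsilon>0$, at late
times $\ln y$ grows at a rate bounded away from zero as long as
$y\le y_c-\epsilon$. Therefore
\begin{equation}
  \label{late}
  y_c\le\liminf y\le\limsup y\le1/c .
\end{equation}
At $y=1/c$ the quadratic equals $2(1/c-1)$. If $c<1$, this means $y_c>1/c$, so
no history exists. Thus no interaction removes the familiar restriction
$c\ge1$ \cite{0709.1517}. If $c=1$, then $y\to1$ and $v\to1$. If $c>1$, then
$\liminf\psi'^2\ge2c^2y_c^2(1-1/c)>0$, and $\Delta\psi_\infty=\infty$. By
Eq.(\ref{constraint}), $\phi'$ also stays away from zero when $\beta$ is
finite. So \emph{for any curvature and any bounded coupling, the total
variation can be finite only if $c=1$.}

\subsection{The minimal variation in the flat universe}

Let $k=0$ and $c\ge1$, and let the coupling be at most $\beta$. Now $v=y$ and
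$\Omega_m=1-\Omega_d$. Eliminating $\phi'^2$ from Eq.(\ref{yeq}) by
Eq.(\ref{constraint}), we have
\begin{equation}
  \label{yflat}
  y'=\frac y2(1-\Omega_d)(1+2y-\alpha\phi').
\end{equation}
Dividing by $\phi'$ and using Eq.(\ref{inverse}), we obtain
\begin{equation}
  \label{speed}
  \frac{dy}{d\phi}=\frac{1-\Omega_d}{8c^2y(1-y)}
  \Big[(1+2y)\sqrt{8\Omega_d(1-y)+\alpha^2(1-\Omega_d)^2}+\alpha P\Big],
\end{equation}
where $P=1+2y-(5-2y)\Omega_d$ and $\Omega_d=c^2y^2$. The right-hand side
depends only on $y$ and $\alpha$. On $|\alpha|\le\beta$ it is largest at
$\alpha=\beta\,\mathrm{sgn}P$, and there it is positive. Since $y$ must go
from $0$ to $\sqrt{\Omega_{d0}}/c$, monotonically or not, we arrive at
$\Delta\phi_0\ge F(c,\beta,\Omega_{d0})$, with
\begin{equation}
  \label{F}
  F=\int_0^{\sqrt{\Omega_{d0}}/c}
  \frac{8c^2y(1-y)\,dy}
  {(1-\Omega_d)\Big[(1+2y)\sqrt{8\Omega_d(1-y)+\beta^2(1-\Omega_d)^2}+\beta|P|\Big]} .
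\end{equation}

This bound is optimal. To see it, take any continuous $\alpha(y)$ with
$|\alpha|\le\beta$ for which Eq.(\ref{speed}) is positive on $0<y<1/c$. The
right-hand side of Eq.(\ref{yflat}) vanishes at least linearly at both ends.
So $y$ increases from $0$ to $1/c$ while $N$ runs over the real line. Define
$L$ by $L'=(1-y)L$, and put $H=1/(yL)$ and $\rho_m=3H^2(1-\Omega_d)$. Then
$(L/a)'=-1/(aH)$ and $L/a\to0$, so $L$ is the event horizon.
Eqs.(\ref{yflat}) and (\ref{constraint}) are the two conservation laws. As
$\phi$ is monotonic, $V=\rho_d-\dot\phi^2/2$ and
$m\propto\exp\int\alpha\,d\phi$ are functions of $\phi$. We have thus
constructed a history.

For $c=1$ we have $P=(1-y)(1+3y-2y^2)>0$. The bound is then attained by the
constant coupling $\alpha=\beta$, that is, by $m\propto e^{\beta\phi}$. Its
potential is positive, since $\phi'^2\le\psi'^2<6\Omega_d$. For $c>1$, $P$
changes sign. The jump of $\alpha$ can be smoothed in an arbitrarily short
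interval, where $P$ is small and Eq.(\ref{speed}) stays positive. So \emph{$F$
is the exact infimum of $\Delta\phi_0$ over all potentials and all couplings
at most $\beta$.} In the past, the criterion (\ref{SYcrit}) can be satisfied
if $F<c$, and cannot if $F>c$.

We also note that $F$ increases with $c$. Indeed, Eq.(\ref{yflat}) gives
\[
  \frac{d\Omega_d}{d\phi}=\Omega_d(1-\Omega_d)\Big(\frac{1+2y}{\phi'}-\alpha\Big).
\]
At fixed $\Omega_d$ and $\alpha$, a larger $c$ lowers $y$ and raises
$\psi'^2$, hence also $\phi'$. So it lowers the right-hand side.

\subsection{The critical coupling}

Let $c=1$, $s=\sqrt{1-y}$ and $s_0=(1-\sqrt{\Omega_{d0}})^{1/2}$. Then
Eq.(\ref{F}) becomes
\begin{equation}
  \label{F1}
  F(1,\beta,\Omega_{d0})=\int_{s_0}^1\frac{16y\,ds}{(1+y)(1+2y)E_\beta},
\end{equation}
where
\[
  E_\beta=\sqrt{8y^2+\beta^2(1+y)^2s^2}+\beta sM,\qquad
  M=\frac{1+3y-2y^2}{1+2y}.
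\]
Since $y\to1$ in the future, the minimum of $\Delta\phi_\infty$ is
$F_\infty(\beta)\equiv F(1,\beta,1)$. It is continuous and strictly decreasing
in $\beta$. To find where it crosses $1$, we bound $E_\beta$ by linear
functions of $y$. The resulting integrals are elementary:
\begin{align}
  J_\lambda&=\int_{s_0}^1\frac{y\,ds}{(1+y)(1+2y)(1+\lambda y)}
  =\frac{A_1}{1-\lambda}+\frac{2A_2}{\lambda-2}
   -\frac{\lambda A_\lambda}{(\lambda-1)(\lambda-2)},\\
  A_\lambda&=\int_{s_0}^1\frac{ds}{1+\lambda y}
  =\frac{1}{\sqrt{\lambda(1+\lambda)}}
   \bigg[\artanh\Big(s\sqrt{\frac{\lambda}{1+\lambda}}\Big)\bigg]_{s_0}^1 .
\end{align}
For $s_0=0$ their values are $A_1\simeq0.623225$, $A_2\simeq0.467941$,
$A_{11/10}\simeq0.602334$ and $A_{2/5}\simeq0.797047$.

Firstly, take $\beta=1/\sqrt2$. Then $\sqrt2E_\beta=T+sM$ with
$T=\sqrt{1+y+15y^2-y^3}$. We claim that $T+sM\le2+11y/5$. For $y\le2/9$ we use
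$T\le1+(y+15y^2)/2$, $s\le1-y/2$ and $1\le M\le1+y-8y^2/3$. These give
$T+sM\le2+y+29y^2/6$, which is enough. For $y\ge2/9$ we have
$T\le(2+10y)/3$, because
\[
  (2+10y)^2-9T^2=(1-y)(26y-9y^2-5)\ge0 .
\]
The function $M=2-y-1/(1+2y)$ is concave, and its tangent at $y=3/4$ gives
$M\le\frac{17}{25}(1+s^2)$. Thus
\[
  2+\frac{11}5y-T-sM\ge\frac15+\frac{17}{15}s^2-\frac{17}{25}(s+s^3).
\]
The cubic has the negative derivative $\frac{17}{75}(10s-3-9s^2)$, and it is
positive at $s=9/10$. As $s\le\sqrt7/3<9/10$, the claim follows. Therefore
\begin{equation}
  \label{lower}
  F_\infty(1/\sqrt2)\ge8\sqrt2\,J_{11/10}>1.01 .
\end{equation}

Secondly, take $\beta=1$. Then $E_1=U+sM$ with
$U=\sqrt{1+y+7y^2-y^3}\ge1+y/2$. From $(1+9y/5)^2-U^2\le y(1-y)(13/5-y)$ we
get
\[
  1+\frac95y-U\le\frac{y(1-y)(13/5-y)}{2+23y/10}\le\frac75\,\frac{y(1-y)}{1+2y},
\]
where the last step is $100y^2-49y+10>0$. On the other hand,
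\[
  (1+3y-2y^2)^2-s^2\Big(1+\frac{17}5y\Big)^2=\frac{y}{25}(5+6y-11y^2+100y^3)\ge0
\]
shows that $sM\ge1-y+\frac75y(1-y)/(1+2y)$. Adding the two estimates, we find
$E_1\ge2+4y/5$, and
\begin{equation}
  \label{upper}
  F_\infty(1)\le8J_{2/5}<0.98 .
\end{equation}

By Eqs.(\ref{lower}) and (\ref{upper}), the equation $F_\infty(\beta_*)=1$ has
a unique root, and
\begin{equation}
  \label{betaStar}
  \frac1{\sqrt2}<\beta_*<1 .
\end{equation}
Combining this with the late-time result, we conclude: \emph{a flat HDE
history with coupling at most $\beta$ and $\Delta\phi_\infty\le c$ exists if
and only if $c=1$ and $\beta\ge\beta_*$.} The same statement holds for
Eq.(\ref{Huang}). It uses no observational input. Since $2\beta_*^2>1$, either
criterion forces the scalar force to exceed gravity at some epoch.

A weaker coupling is enough if the criterion is imposed only in the past, but
it cannot be very weak. Using $s\le1-y/2$ and $y(1-3y)\le1/12$, we have
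\[
  E_\beta\le\sqrt8\,y+2\beta s\,\frac{1+3y}{1+2y}\le\sqrt8\,y+\frac{25}{12}\beta .
\]
For $\beta\le1/15$ this is less than $\sqrt8\,(1+20y)/20$. At
$\Omega_{d0}=0.64$ we have $s_0=1/\sqrt5$, $A_1\simeq0.39168$,
$A_2\simeq0.31166$ and $A_{20}\simeq0.08468$. Since $F$ increases with $c$ and
with $\Omega_{d0}$, we obtain
\begin{equation}
  \label{past}
  \Delta\phi_0\ge80\sqrt2\,J_{20}>1.02\qquad
  \text{for}\quad c\ge1,\quad\Omega_{d0}\ge0.64,\quad\beta\le\frac1{15}.
\end{equation}
Such couplings violate Eq.(\ref{Huang}) for every $c$, and Eq.(\ref{SYcrit})
for $c=1$. For $c=1$ and $\Omega_{d0}\ge0.64$, the exact threshold in the past
is the root of $F(1,\beta,\Omega_{d0})=1$. It lies between $1/15$ and
$\beta_*$, and above it the criterion can be met with no spatial curvature.

\subsection{The effect of the spatial curvature}

We keep $c=1$, the only value that allows a finite total variation. Let
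$\chi_i$ and $C_i$ be the limits of $\chi$ and $C$ as $a\to0$. In a closed
universe we assume $\chi_i<\pi/2$. Now $\Omega_m=1-v^2$, and Eq.(\ref{veq})
takes the two forms
\begin{equation}
  \label{vc1}
  v'=\frac v2(\phi'^2+1-v^2)+y^2(1-v)=\frac{1-v^2}{2}(v+2y^2-\alpha v\phi').
\end{equation}
By the first form, $v$ increases from $0$ to $1$. The second form and
Eq.(\ref{inverse}) give, with $s=\sqrt{1-v}$,
\[
  \frac{dv}{d\phi}=\frac{(1+v)s}{8v}
  \bigg\{(C^2+2v)\sqrt{\frac{8v^2}{C^2}+\alpha^2(1+v)^2s^2}
  +\alpha s\big[C^2(1+v)+2vs^2\big]\bigg\}.
\]
Compare this with its value at $\alpha=\beta$ and $C=1$, which is the flat
optimum. Term by term, the ratio is at most $C^2$ if $C\ge1$, and at most
$1/C$ if $C\le1$. As $C$ lies between $1$ and $C_i$, we get
\begin{equation}
  \label{curved}
  \Delta\phi_0\ge\gamma F(1,\beta,1-\Omega_{m0}),\qquad
  \Delta\phi_\infty\ge\gamma F_\infty(\beta),\qquad
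  \gamma=\min(C_i,C_i^{-2}).
\end{equation}
In particular, by Eq.(\ref{lower}), a force stronger than gravity is still
needed whenever $\gamma\ge1/1.01$.

In the open universe, which is favored in \cite{1007.1517,SY}, we can also
identify the exact minimum of $\Delta\phi_0$. Here $y<v<1$ and
$\chi'=-y\sinh\chi$. Eq.(\ref{yeq}) becomes $2y'/y=\phi'^2+B$, with
\[
  B=1+2v-v^2-2y^2\ge(1-y)(1+3y)>\psi'^2 .
\]
So $y$ increases, and we may write
\begin{equation}
  \label{open}
  \frac{d\phi}{dy}=\frac{2}{y\,(\phi'+B/\phi')},\qquad
  \frac{d\chi}{dy}=-\frac{2\sinh\chi}{\phi'^2+B}.
\end{equation}
By Eq.(\ref{constraint}), $\phi'$ lies between its values $f_-$ at
$\alpha=\beta$ and $f_+$ at $\alpha=-\beta$, and $f_-f_+=\psi'^2<B$. Hence the
convex function $f+B/f$ is largest on $[f_-,f_+]$ at $f_-$. From
\[
  \frac{f_-^2}{1-v}+\beta(1+v)f_-=2y^2
\]
we see that $f_-$ decreases with $v$ at fixed $y$, while $B$ increases. As
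$f_-^2<B$, the quantity $f_-+B/f_-$ increases with $v=y\cosh\chi$.

Now fix $\Omega_{d0}$ and $\Omega_{k0}$, hence $y_0$ and $\chi_0$, and let
$\bar\chi(y)$ be the solution with $\alpha=\beta$. It defines a history:
Eq.(\ref{vc1}) and $\chi'=-v\tanh\chi$ show that it exists for all $N$, with
$v\to0$ in the past and $\chi\to0$ in the future. Any other history has
$\phi'\ge f_-$. The comparison theorem for the second equation in
(\ref{open}), integrated backwards from $y_0$, then gives $\chi\le\bar\chi$
for $y\le y_0$. So at each $y$ its $d\phi/dy$ is at least that of the solution
with $\alpha=\beta$. Thus \emph{for $c=1$ and given present densities, the
coupling $m\propto e^{\beta\phi}$ minimizes $\Delta\phi_0$ also in the open
universe.}

Eq.(\ref{open}) also bounds $\gamma$ by present quantities. Integrating it
with $\phi'^2+B\ge(1-y)(1+3y)$, we get
$\tanh^2(\chi_i/2)\le\tanh^2(\chi_0/2)(1+3y_0)/(1-y_0)$. Since
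$\tanh\chi\le2\tanh(\chi/2)\le\sinh\chi$ and
$\sinh^2\chi_0=|\Omega_{k0}|/\Omega_{d0}$, we find
\begin{equation}
  \gamma=1-\tanh^2\chi_i\ge1-\frac{|\Omega_{k0}|}{\Omega_{d0}}\,
  \frac{1+3\sqrt{\Omega_{d0}}}{1-\sqrt{\Omega_{d0}}}.
\end{equation}

\subsection{The effective field}

Finally we return to the field $\psi$ of \cite{1007.1517,SY}. Let $c\ge1$, and
let the interaction be arbitrary, subject only to $p\le0$. In a closed
universe we again assume $\chi_i<\pi/2$. Then $q\le(1+\Omega_k)/2$. Using
$\Omega_k=v^2(C^{-2}-1)$ and $0<v<1$ in Eq.(\ref{veq}), we have
\[
  \frac{v'}{y}\le\frac C2(1+\Omega_k)+\frac vC
  \le\max(C,C^{-1})\Big(\frac12+v\Big).
\]
Since $|\psi'|=cy\sqrt{2(1-v)}$, it follows that
\begin{equation}
  \label{psibound}
  \Delta\psi_0\ge c\,\min(C_i,C_i^{-1})\,\Psi(v_0),
\end{equation}
where
\[
  \Psi(v_0)=\int_0^{v_0}\frac{\sqrt{2(1-v)}}{1/2+v}\,dv
  =\Big[2\sqrt3\,\artanh\big(s\sqrt{2/3}\big)-2\sqrt2\,s\Big]_{s=\sqrt{1-v_0}}^{s=1}.
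\]
This gives $\Psi(2/3)>1.001$. So in a flat universe with
$\Omega_{d0}\ge4c^2/9$, no interaction makes $\psi$ obey Eq.(\ref{SYcrit})
unless dark energy has had positive pressure.

The interaction $Q=-3bH\rho_m$ with $b>0$, selected in \cite{1007.1517,SY},
does produce positive pressure. For any $c\ge1$ and any curvature,
Eq.(\ref{phipsi}) gives
\begin{equation}
  \label{Q3}
  \phi'^2=\psi'^2+3b\,\Omega_m .
\end{equation}
Then $\phi'^2\to3b$ as $a\to0$. Hence $p/\rho\to+\infty$ and
$\Delta\phi_0=\infty$. Stopping at recombination does not help for $c=1$ and
$k\le0$. In that case $\Omega_m$ decreases with time by Eq.(\ref{vc1}), so the
variation since the redshift $z$ is at least $\sqrt{3b\,\Omega_{m0}}\,\ln(1+z)$.
For $b\ge0.04$, $\Omega_{m0}\ge0.2$ and $z=1089$ this exceeds $1.08$.
Therefore the solutions of \cite{1007.1517,SY} satisfy the criteria for
$\psi$, but not for the canonical field that carries the interaction.

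\section{Conclusion and Discussion}
\label{SecCD}

The criteria of Huang and of Sun and Yue had been applied to HDE and NADE one
model at a time. Here we have extremized the field variation over the
interaction, which settles whole classes of models at once.

The NADE model obeys the criterion (\ref{SYcrit}) in the past for every $n$ and
every interaction, provided that $p\le0$ and $\Omega_k\le1/3$. For $Q\ge0$ and
$k\le0$ it does so with a factor of two to spare. In that class the largest
total variation is a constant $\Delta_*M_p$, with $2.62<\Delta_*<2.71$,
independent of $n$.

In the HDE model with a bounded coupling, a finite total variation requires
$c=1$, whatever the curvature. In the flat universe the least past variation
is Eq.(\ref{F}), and the criteria can hold for all time exactly when $c=1$ and
$\beta\ge\beta_*>1/\sqrt2$. So a bound on the field range, motivated by the
weakness of gravity, in turn requires gravity to be weaker than the scalar
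force at some epoch. An inequality of this type was conjectured on other
grounds by Palti \cite{Palti}. Fits of coupled quintessence prefer much
smaller couplings, about $0.03$ \cite{2604.12032}, which is even below the
value $1/15$ in Eq.(\ref{past}). Those fits use other potentials, so the
comparison is only indicative.

The lower bounds remain valid if part of the matter, such as the baryons, is
uncoupled, since this only reduces $|\alpha|$. All the bounds also apply to
several fields, if $\Delta\phi$ is read as the length of the path in field
space and $\beta$ as a bound on $|\nabla\ln m|$. As in \cite{SY}, we have
neglected radiation and considered only the homogeneous background. We have
not determined the exact minimum of the past variation in the closed HDE
model, or in the open one with $c>1$. For the total variation in a curved
universe with $c=1$ we have only the bound (\ref{curved}).

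\end{document}
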